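\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}

\title{Hahn polynomials, crossing relations and the purity of fermionic reduced density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-particle reduced density matrix $\rho_k$ of a state of $N$ fermions is conjectured to satisfy $\tr\rho_k^2\leq\binom{N}{k}^{-1}$, the value attained by Slater determinants. We prove this for every $k$ as soon as $N\geq 13(k+1)^5$, and for every $N$ when $k\leq4$. The dimension of the one-particle space is arbitrary, and Slater determinants are the only maximizers. For the remaining pairs $(N,k)$ we prove the inequality up to a factor $\sqrt{8k(N-k)/N}$, and we prove it exactly for paired states. The main tool is a system of linear relations between two expansions in intertwining functions on the symmetric group.\footnote{{\it AMS 2020 Math. Subj. Class.} Primary: 81V74. Secondary: 20C30, 33C45, 33C80, 81P42}
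\end{abstract}

\section{Introduction}

Antisymmetry forces any $k$ particles of a fermionic system to be entangled with the others, and it is natural to ask how small this entanglement can be. Let $\mathcal H$ be a separable Hilbert space, $\Psi\in\Lambda^N\mathcal H$ a unit vector and $\rho_k$ its $k$-particle reduced density matrix, normalized to have trace one. It is conjectured that
\begin{equation}\label{conj}
Q_k(\Psi):=\binom Nk\tr\rho_k^2\leq1,\qquad 1\leq k\leq N-1.
\end{equation}
Slater determinants give equality, so \eqref{conj} says that they minimize the second R\'enyi entropy of $\rho_k$. Carlen, Lieb and Reuvers raised the question for $k=2$ in \cite{CLR}. The general statement is part of Conjecture 5.10 of Reuvers \cite{Re}, who tested it numerically for up to ten particles; see also \cite{Le}. The case $k=1$ follows from the Pauli principle \cite{Co}. For $k\geq2$ the eigenvalues cannot be estimated one at a time: in Yang's pairing states \cite{Ya}, with $k$ even and fixed, a single eigenvalue can contribute to $Q_k$ an amount that stays positive as $N\to\infty$. Christiansen \cite{Ch} proved that $Q_2\leq 5N/(2N-2)$, and Visconti \cite{Vi} proved that $Q_k$ is bounded by a constant depending only on $k$. These results give the right order in $N$, but not the constant.\\

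Our main result is that \eqref{conj} holds, with equality only for Slater determinants, for every $k$ and every
\[
N\geq13(k+1)^5
\]
(Theorem \ref{main}). For $k\leq4$ no condition on $N$ is needed (Theorem \ref{small}). Since $Q_k=Q_{N-k}$, the same statements hold with $N-k$ in place of $k$. We do not obtain the conjecture in its whole range: for each $k\geq5$, finitely many values of $N$ are left. For these we show that $Q_k\leq\sqrt{8k(N-k)/N}$ (Theorem \ref{uniform}), and that \eqref{conj} is true for all paired states, a class that contains Yang's (Theorem \ref{paired}).

We start from the point of view of Dunkl \cite{Du} and Scarabotti \cite{Sc}. A tensor with several blocks of indices is analyzed by coupling two blocks at a time. Each coupling is multiplicity free, is computed by Radon transforms and is described by Hahn polynomials, and different orders of coupling (different trees) give different expansions. Here there are three blocks: the row indices of $\rho_k$, its column indices and the indices of $\Psi$. Coupling $\Psi$ with the rows gives an expansion with nonnegative coefficients, one of which dominates $Q_k$. Coupling it with the columns gives the same coefficients, because $\rho_k$ is self-adjoint. Comparing the two expansions produces linear relations, which we call crossing relations, and these force the relevant coefficient to be at most one.

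Section 2 collects what we need about the Johnson scheme and transfers it to antisymmetric tensors. Section 3 derives the crossing relations and uses them for $k\leq4$. In section 4 we rewrite them in terms of weighted lattice paths and prove the main theorem. Section 5 contains the two results valid for all $N$ and $k$.

Several ingredients have precedents. Linear programming with spherical functions goes back to Delsarte \cite{De}, and linear programs for the purity of antisymmetric states appear in \cite{CSW}. The word crossing, and the use of a positive functional on such relations, are borrowed from the conformal bootstrap \cite{RRTV}. Our relations of odd degree play the part of Bell's anticommutator argument \cite{Be}, on which \cite{Ch} is based. The description of purities by the $SU(2)$ action on two copies of a fermionic state, which lies behind section \ref{secunif}, is also studied in \cite{BDLCG}; see \cite{WL} for its use in testing Slater determinants.

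\section{Hahn polynomials and antisymmetric tensors}

\subsection{Radon transforms and spherical functions}

Let $1\leq k\leq n$, and let $M^{n,k}$ be the $S_{n+k}$-module of functions on the $k$-subsets of $\{1,\dotsc,n+k\}$. On subsets of any size, define
\[
D\delta_X=\sum_{x\in X}\delta_{X\setminus\{x\}},\qquad R_j=\frac{(D^*)^j}{j!}.
\]
For $0\leq s\leq k$, let $W_s$ be the image under $R_s$ of the kernel of $D$ in $M^{n+s,k-s}$. Write $(x)_j=x(x+1)\dotsb(x+j-1)$. We use the following facts; see \cite[Lemma 2.1, Theorem 2.2, Corollary 2.7]{Sc}.

\begin{itemize}
\item $M^{n,k}=W_0\oplus\dotsb\oplus W_k$. The summands are irreducible and inequivalent, and $W_k$ is trivial.
\item If $f\in M^{n+s,k-s}$ and $Df=0$, then
\begin{equation}\label{radon}
D^jR_sf=(n-k+s+1)_j\,R_{s-j}f,\qquad 0\leq j\leq s.
\end{equation}
\item The $S_k\times S_n$-invariant vectors in $W_s$ are the multiples of one spherical function.
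\end{itemize}

We denote by $\varphi_s^{k,n}(a)$ the value of this spherical function at the subsets having $a$ elements outside $\{1,\dotsc,k\}$, with the normalization $\varphi^{k,n}_s(0)=1$. It is a Hahn polynomial of degree $k-s$ in $a$, proportional to $E_{k-s}(n,k,k,a)$ in the notation of \cite{Sc}. We need its generating function, which is classical \cite{De}.

\begin{lemma}\label{genfun}
We have
\[
\sum_{a=0}^k\binom ka\binom na\varphi_s^{k,n}(a)\,u^a=\sum_{j=0}^s\binom sj\binom{n-k+s+j}{j}u^j(1-u)^{k-j}.
\]
In particular, $\varphi_0^{k,n}(1)=-1/n$.
\end{lemma}

\begin{proof}
For two $k$-subsets $X,X'$ set $a=\lvert X\setminus X'\rvert$. The operator with kernel $u^a$ is scalar on $W_s$. Applying it to the spherical function and evaluating at $\{1,\dotsc,k\}$, we see that this scalar is the left hand side. The kernel of $R_jR_j^*$ is $\binom{k-a}{k-j}$, and
\[
u^a=\sum_{j=0}^k\binom{k-a}{k-j}u^j(1-u)^{k-j}.
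\]
Finally, \eqref{radon} and $R_jR_{s-j}=\binom sjR_s$ show that $R_jR_j^*$ acts on $W_s$ as $\binom sj\binom{n-k+s+j}{j}$, which is zero for $j>s$.
\end{proof}

\subsection{Coupling two antisymmetric blocks}

We regard $\Lambda^n\mathcal H$ as the subspace of antisymmetric tensors in $\mathcal H^{\otimes n}$. On $\mathcal H^{\otimes k}\otimes\mathcal H^{\otimes n}$, let $\pi_a$ exchange the first $a$ factors of the first block with the first $a$ factors of the second block. Let $\mathcal L$ be an auxiliary Hilbert space, on which permutations act trivially.

\begin{lemma}\label{coupling}
Every $Z\in\Lambda^k\mathcal H\otimes\Lambda^n\mathcal H\otimes\mathcal L$ has an orthogonal decomposition $Z=Z^{(0)}+\dotsb+Z^{(k)}$ such that
\[
(-1)^a\langle\pi_aZ,Z\rangle=\sum_{s=0}^k\lVert Z^{(s)}\rVert^2\varphi_s^{k,n}(a),\qquad0\leq a\leq k,
\]
and $Z^{(k)}$ is the orthogonal projection of $Z$ onto $\Lambda^{k+n}\mathcal H\otimes\mathcal L$.
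\end{lemma}

\begin{proof}
Let $S_{k+n}$ act by permuting the factors and multiplying by the sign of the permutation. Then $Z$ is $S_k\times S_n$-invariant, and so are its isotypic components. By Frobenius reciprocity, only the types $W_0,\dotsc,W_k$ occur. Let $Z^{(s)}$ be the component of type $W_s$. It is the tensor product of the invariant vector of $W_s$ with a vector of the multiplicity space. Hence its diagonal matrix coefficient is $\lVert Z^{(s)}\rVert^2$ times the spherical function. It remains to note that $\pi_a$ has sign $(-1)^a$ and that $W_k$ is trivial.
\end{proof}

\subsection{Reduced density matrices}

Fix an orthonormal basis of $\mathcal H$. Capital letters $I,J,K,X,Y$ will denote strings of basis labels, and juxtaposition will denote concatenation. For a unit vector $\Psi\in\Lambda^N\mathcal H$, the matrix of $\rho_k$ is
\[
\rho_k(I;J)=\sum_K\Psi(IK)\overline{\Psi(JK)},\qquad\lvert I\rvert=\lvert J\rvert=k.
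\]
It is antisymmetric in $I$ and in $J$. The Schmidt decomposition gives $Q_k=Q_{N-k}$, and we set $Q_0=Q_N=1$.

The vector $\Psi$ is a Slater determinant when it belongs to $\Lambda^N\mathcal V$ for an $N$-dimensional subspace $\mathcal V$. In that case $\binom Nk\rho_k$ is the projection onto $\Lambda^k\mathcal V$, and $Q_k=1$. The Pauli principle is the operator inequality $\rho_1\leq1/N$ \cite{Co}. It gives $Q_1\leq1$. If $Q_1=1$, then $N\rho_1$ is a projection of rank $N$, so that $\Psi$ is a Slater determinant.

Since $\tr\rho_k^2$ is convex in the state, the upper bounds in Theorems \ref{small}, \ref{main} and \ref{uniform} extend at once to mixed states.

\section{The crossing relations}

In this section and the next, $k\geq1$ and $r=N-k\geq k$.

\subsection{Two ways of coupling an operator with a state}

Set $A=\rho_k/(\tr\rho_k^2)^{1/2}$. Thus $A$ is self-adjoint and $\tr A^2=1$. For $0\leq b\leq k$, contract $b$ column indices of $A$ with $\Psi$:
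\[
Z_b(I,K,J)=\sum_{\lvert Y\rvert=b}A(I;YJ)\Psi(YK),\qquad\lvert I\rvert=k,\quad\lvert K\rvert=N-b,\quad\lvert J\rvert=k-b.
\]
This tensor is antisymmetric in $I$ and in $K$. We apply Lemma \ref{coupling} to it, with $n=N-b\geq k$ and with $J$ as the auxiliary index, and define
\[
p(s,b)=\binom kb\binom Nb\lVert Z_b^{(s)}\rVert^2\geq0,\qquad0\leq s,b\leq k.
\]

\begin{lemma}\label{ends}
\begin{enumerate}
\item $\sum_{s=0}^kp(s,0)=1$.
\item $Q_k(\Psi)\leq p(k,k)$.
\item If $p(0,0)=1$, then $\Psi$ is a Slater determinant.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $\lVert Z_0\rVert=1$. Next, $Z_k=(A\otimes1)\Psi$, and $Z_k^{(k)}$ is its projection onto $\Lambda^N\mathcal H$. Therefore
\[
\lVert Z_k^{(k)}\rVert\geq\langle Z_k,\Psi\rangle=\tr A\rho_k=(\tr\rho_k^2)^{1/2},
\]
which is the second statement.

If $p(0,0)=1$, then Lemmas \ref{genfun} and \ref{coupling} give $\langle\pi_1Z_0,Z_0\rangle=1/N$. Writing out the indices, $\langle\pi_1Z_0,Z_0\rangle=\tr A^2(\rho_1\otimes1)$. So the nonnegative operator $B=1/N-\rho_1$ satisfies $\tr A^2(B\otimes1)=0$, whence $(B\otimes1)A=0$. Taking the trace we get $\tr B\rho_1=0$, that is $Q_1=1$.
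\end{proof}

The next Lemma says that the rows and the columns of $A$ may exchange their roles.

\begin{lemma}\label{sym}
The numbers $S(a,b)=\langle\pi_aZ_b,Z_b\rangle$, $0\leq a,b\leq k$, satisfy $S(a,b)=S(b,a)$.
\end{lemma}

\begin{proof}
Since $A$ is self-adjoint,
\begin{equation}\label{Sab}
S(a,b)=\sum A(X'I;Y'J)\,A(YJ;XI)\,\Psi(Y'XK)\,\overline{\Psi(YX'K)}.
\end{equation}
Here $\lvert X\rvert=\lvert X'\rvert=a$, $\lvert Y\rvert=\lvert Y'\rvert=b$, $\lvert I\rvert=k-a$, $\lvert J\rvert=k-b$ and $\lvert K\rvert=N-a-b$. The sum converges absolutely, by the Cauchy-Schwarz inequality. In the formula for $S(b,a)$, rename $X,X',Y,Y',I,J$ as $Y',Y,X',X,J,I$ respectively. This gives
\[
S(b,a)=\sum A(YJ;XI)\,A(X'I;Y'J)\,\Psi(XY'K)\,\overline{\Psi(X'YK)}.
\]
Each of the last two factors differs from the corresponding factor in \eqref{Sab} by the sign $(-1)^{ab}$.
\end{proof}

\begin{theorem}[Crossing relations]\label{crossing}
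For $0\leq j,l\leq k$ set
\begin{equation}\label{gdef}
g(j,l)=\sum_{s=j}^k\sum_{b=0}^l(-1)^{l-b}\binom sj\binom{r+s-b+j}{j}\binom{k-b}{l-b}p(s,b).
\end{equation}
Then $g(j,l)=(-1)^{j+l}g(l,j)$.
\end{theorem}

\begin{proof}
Consider the polynomial
\[
G(u,v)=\sum_{a,b=0}^k\binom ka\binom kb\frac{N!}{a!\,b!\,(N-a-b)!}\,S(a,b)(-u)^av^b.
\]
Lemma \ref{sym} gives $G(u,v)=G(-v,-u)$. The multinomial coefficient equals $\binom Nb\binom{N-b}{a}$, so the sum over $a$ is evaluated by Lemmas \ref{coupling} and \ref{genfun}:
\[
G(u,v)=\sum_{s,b=0}^kp(s,b)\,v^b\sum_{j=0}^s\binom sj\binom{r+s-b+j}{j}u^j(1-u)^{k-j}.
\]
Inserting $v^b=\sum_{l=b}^k(-1)^{l-b}\binom{k-b}{l-b}v^l(1+v)^{k-l}$, we find
\[
G=\sum_{j,l=0}^kg(j,l)B_{jl},\qquad B_{jl}=u^j(1-u)^{k-j}v^l(1+v)^{k-l}.
\]
The $B_{jl}$ are linearly independent, and $B_{jl}(-v,-u)=(-1)^{j+l}B_{lj}(u,v)$.
\end{proof}

The dimension of $\mathcal H$ does not appear in these relations. In the proofs of Theorems \ref{small} and \ref{main} we use nothing else about $\Psi$, apart from Lemma \ref{ends} and the inequalities $p(s,b)\geq0$.

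\subsection{Explicit sum rules for $k\leq4$}

Choose numbers $\eta_{jl}$ for $0\leq j<l\leq k$, and extend them by $\eta_{jj}=0$ and $\eta_{lj}=-(-1)^{j+l}\eta_{jl}$. Define
\[
\zeta_b(j)=\sum_{l=b}^k(-1)^{l-b}\binom{k-b}{l-b}\eta_{jl},\qquad\kappa=-\zeta_0(0),
\]
\[
C_b(s)=\sum_{j=0}^s\binom sj\binom{r+s-b+j}{j}\zeta_b(j)+\kappa\,\delta_{b0}-\kappa\,\delta_{bk}\delta_{sk}.
\]

\begin{corollary}\label{sumrule}
We have $\kappa\,(1-p(k,k))=\sum_{s,b}C_b(s)p(s,b)$.
\end{corollary}

\begin{proof}
Theorem \ref{crossing} gives $\sum_{j,l}\eta_{jl}g(j,l)=0$. Substitute \eqref{gdef} and use $\sum_sp(s,0)=1$.
\end{proof}

In the following examples $\zeta_b$ and $C_b$ are listed as vectors indexed by $0,1,\dotsc,k$. Every entry is obtained by expanding the two formulas above.

\begin{example}\label{ex2}
For $k=2$ take $\eta_{01}=r+1$, $\eta_{02}=0$, $\eta_{12}=1$. Then $\kappa=2(r+1)$ and
\[
C_0=\bigl(0,(r+2)^2,r(r+3)\bigr),\qquad C_1=\bigl(r+1,0,\tfrac12r(r+3)\bigr),\qquad C_2=(0,r,0).
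\]
\end{example}

\begin{example}\label{ex3}
For $k=3$ take
\[
\eta_{01}=2r^2+6r-4,\quad\eta_{02}=\eta_{03}=4r-4,\quad\eta_{12}=r-2,\quad\eta_{13}=-4,\quad\eta_{23}=4.
\]
Then $\kappa=2(r+2)(3r-1)$,
\begin{align*}
\zeta_0&=(-\kappa,\;2r^2+9r-6,\;6-7r,\;4r-4),&\zeta_1&=(2r^2+2r,\;-2r,\;r+2,\;-4),\\
\zeta_2&=(0,\;r+2,\;-4,\;4),&\zeta_3&=(4r-4,\;-4,\;4,\;0),
\end{align*}
and
\begin{align*}
C_0&=\bigl(0,\;(r+2)(2r^2+9r-6),\;\tfrac12r(r+3)(r+14),\;\tfrac16(r+4)(4r^3+13r^2-23r+42)\bigr),\\
C_1&=\bigl(2r(r+1),\;0,\;\tfrac12(r+3)(r^2+4),\;\tfrac16(r+4)(5r^2-11r-6)\bigr),\\
C_2&=\bigl(0,\;r(r+2),\;0,\;\tfrac13(r+2)(r+4)(2r-3)\bigr),\\
C_3&=\bigl(4r-4,\;0,\;2(r+1)(r-2),\;0\bigr).
\end{align*}
All the nonzero entries are positive for $r\geq3$; note that $5r^2-11r-6=(r-3)(5r+4)+6$.
\end{example}

\begin{example}\label{ex4}
For $k=4$ take
\begin{gather*}
\eta_{01}=r(r+1)(3r+17),\quad\eta_{02}=6(r^2-1),\quad\eta_{03}=3(r^2-1),\quad\eta_{04}=0,\\
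\eta_{12}=r(r+1),\quad\eta_{13}=-r-3,\quad\eta_{14}=2r,\quad\eta_{23}=2r+2,\quad\eta_{24}=-8,\quad\eta_{34}=18.
\end{gather*}
Then $\kappa=4(r+1)(r+3)(3r+2)$,
\begin{align*}
\zeta_0&=(-\kappa,\;3r^3+26r^2+29r+12,\;-10r^2-12r-10,\;3r^2+8r+15,\;-8r-24),\\
\zeta_1&=\bigl((r+1)(3r^2+8r+9),\;-3r^2-8r-9,\;r^2+7r+14,\;-5r-21,\;2r+30\bigr),\\
\zeta_2&=\bigl(0,\;(r+2)(r+3),\;-4r-12,\;2r+20,\;-28\bigr),\\
\zeta_3&=(3r^2-3,\;-3r-3,\;2r+10,\;-18,\;18),\\
\zeta_4&=(0,\;2r,\;-8,\;18,\;0),
\end{align*}
and
\begin{align*}
C_0=\bigl(&0,\;(r+2)(3r^3+26r^2+29r+12),\;(r+3)(r^3+26r^2+29r+4),\\
&\tfrac16(r+4)(3r^4+5r^3+103r^2+297r+216),\\
&\tfrac13(r+5)(5r^4+16r^3-55r^2-102r-144)\bigr),\\
C_1=\bigl(&(r+1)(3r^2+8r+9),\;0,\;\tfrac12(r+1)(r+3)(r^2+2r+10),\\
&\tfrac16(r+4)(4r^3-7r^2-24r-45),\;\tfrac1{12}(r+5)(r^4+28r^3+69r^2+162r+180)\bigr),\\
C_2=\bigl(&0,\;r(r+2)(r+3),\;0,\;\tfrac13(r+1)_4,\;\tfrac16(r-4)(r-2)(r+3)(r+5)\bigr),\\
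C_3=\bigl(&3(r^2-1),\;0,\;(r^2-1)(r+3),\;0,\;\tfrac34(r+3)(r+5)(r^2-2r-4)\bigr),\\
C_4=\bigl(&0,\;2r(r-2),\;0,\;3r(r-1)(r+2),\;0\bigr).
\end{align*}
The factors $5r^4+16r^3-55r^2-102r-144$, $4r^3-7r^2-24r-45$ and $r^2-2r-4$ take the values $872$, $3$ and $4$ at $r=4$. By Descartes' rule of signs, each has only one positive root. Hence all entries are nonnegative for $r\geq4$.
\end{example}

\begin{theorem}\label{small}
If $1\leq\min\{k,N-k\}\leq4$, then $Q_k(\Psi)\leq1$, with equality if and only if $\Psi$ is a Slater determinant.
\end{theorem}

\begin{proof}
By symmetry and the Pauli principle, we may suppose that $2\leq k\leq4$ and $r\geq k$. In Examples \ref{ex2}--\ref{ex4} we then have $\kappa>0$, all $C_b(s)\geq0$, and $C_0(s)>0$ for $s\geq1$. Corollary \ref{sumrule} gives $p(k,k)\leq1$, and equality forces $p(s,0)=0$ for $s\geq1$. Now apply Lemma \ref{ends}.
\end{proof}

\section{The crossing relations for large $N$}

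Throughout this section we suppose that $r\geq13k(k+1)^4$, and we set
\begin{equation}\label{eps}
\varepsilon=\frac{k(k+1)^2}{4r}\leq\frac1{52(k+1)^2}\leq\frac1{208}.
\end{equation}
We shall show that $p(k,k)\leq p(0,0)$. For a Slater determinant this is an equality, so we cannot afford an error proportional to the diagonal entries $p(b,b)$. All errors will instead be bounded by the off-diagonal entries.

\subsection{Weighted lattice paths}

A point $(j,l)$ of the square $\{0,\dotsc,k\}^2$ is called even or odd according to the parity of $j+l$. Set
\[
\omega_{2m}=\frac{(k-m)!}{k!\,r^m}\quad(0\leq m\leq k),\qquad\omega_{2m+1}=\frac{\omega_{2m}}{(m+1)(k-m)}\quad(0\leq m<k),
\]
so that $\omega_{2m+2}=(m+1)\,\omega_{2m+1}/r$. We rescale $p$ and $g$ as follows:
\[
y(s,b)=r^s\,b!\,\omega_{s+b}\,p(s,b),\qquad h(j,l)=j!\,l!\,\omega_{j+l}\,g(j,l).
\]
Then $y\geq0$, and Theorem \ref{crossing} becomes
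\begin{equation}\label{hcross}
h(j,l)=(-1)^{j+l}h(l,j).
\end{equation}
On the diagonal we write $x_b=y(b,b)=p(b,b)/\binom kb$ and $\Delta x_b=x_{b+1}-x_b$.

We consider paths in the square made of steps $(j,l)\to(j-1,l)$ and $(j,l)\to(j,l+1)$. These steps have, respectively, the weights
\[
\lambda(j,l)=\frac jr\cdot\frac{\omega_{j+l-1}}{\omega_{j+l}},\qquad\mu(j,l)=(k-l)(l+1)\frac{\omega_{j+l+1}}{\omega_{j+l}},
\]
with $\lambda=0$ when $j=0$ and $\mu=0$ when $l=k$. The weight of a path is the product of the weights of its steps.

\begin{lemma}\label{steps}
At even points $\lambda,\mu\leq2$, and at odd points $\lambda,\mu\leq\varepsilon$. A path containing a step that starts at an odd point has weight at most $4\varepsilon$.
\end{lemma}

\begin{proof}
If $j+l=2m$, the steps that stay in the square have weights
\begin{equation}\label{even}
\lambda=\frac jm,\qquad\mu=\frac{k-l}{k-m}\cdot\frac{l+1}{m+1}.
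\end{equation}
We have $j,l\leq2m$ and $k-l\leq2(k-m)$. So all three fractions are at most $2$, and one of the last two is at most $1$. If $j+l=2m+1$, then $m+1\leq k$ and
\[
\lambda=\frac{j(m+1)(k-m)}{r},\qquad\mu=\frac{(m+1)(l+1)(k-l)}{r}.
\]
Both are at most $\varepsilon$, since $(i+1)(k-i)\leq(k+1)^2/4$ for every $i$. Finally, parities alternate along a path. If $i\geq1$ of its steps start at odd points, its weight is at most $2^{i+1}\varepsilon^i\leq4\varepsilon$.
\end{proof}

\begin{lemma}\label{paths}
For $j=s-\alpha$ and $l=b+\beta$ with $\alpha,\beta\geq0$, the coefficient of $y(s,b)$ in $h(j,l)$ is
\begin{equation}\label{coef}
(-1)^\beta\,\frac{\theta\,w}{\alpha!\,\beta!}.
\end{equation}
Here $w$ is the common weight of all paths from $(s,b)$ to $(j,l)$, and $\theta=(r+s-b+1)_j/r^j$ satisfies $\lvert\theta-1\rvert\leq3\varepsilon$. In particular, $\theta\leq1.02$.
\end{lemma}

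\begin{proof}
The ratios of the $\omega$'s telescope, so every such path has weight
\[
w=\frac{s!}{j!\,r^\alpha}\cdot\frac{(k-b)!\,l!}{(k-l)!\,b!}\cdot\frac{\omega_{j+l}}{\omega_{s+b}}.
\]
Comparison with \eqref{gdef} gives \eqref{coef}. Moreover, $\theta=\prod_{i=1}^j\bigl(1+\frac{s-b+i}{r}\bigr)$ and $\sum_{i=1}^j\lvert s-b+i\rvert/r\leq2k^2/r\leq2\varepsilon$. Hence $\lvert\theta-1\rvert\leq e^{2\varepsilon}-1\leq3\varepsilon$.
\end{proof}

Let $y^\circ$ be equal to $y$ at the off-diagonal points of the square, and to zero everywhere else. For $j\neq l$ we define the error $\xi(j,l)$ by
\begin{equation}\label{heven}
h(j,l)=y(j,l)+\xi(j,l)
\end{equation}
when $(j,l)$ is even, and by
\begin{equation}\label{hodd}
h(j,l)=y(j,l)+(\lambda y^\circ)(j+1,l)-(\mu y^\circ)(j,l-1)+\delta_{l,j+1}\Delta x_j+\xi(j,l)
\end{equation}
when $(j,l)$ is odd. We also set
\[
\mathcal Y=\sum_{j\neq l}y(j,l),\qquad\mathcal X=\sum_{j=0}^{k-1}\lvert\Delta x_j\rvert,\qquad\mathcal E=\sum_{j\neq l}\lvert\xi(j,l)\rvert.
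\]

\begin{lemma}\label{error}
We have $\mathcal E\leq100\,\varepsilon\,\mathcal Y$.
\end{lemma}

\begin{proof}
First fix $(s,b)$ with $s\neq b$, and consider all the coefficients \eqref{coef} of $y(s,b)$. Formulas \eqref{heven} and \eqref{hodd} retain the term $\alpha=\beta=0$ and, if $(s,b)$ is even, the terms with $\alpha+\beta=1$. In these terms $\theta$ has been replaced by $1$. Their weights add up to at most $5$, so the replacement costs at most $15\varepsilon\,y(s,b)$. In every other term the path has a step starting at an odd point. By Lemma \ref{steps}, these terms add up in absolute value to at most
\[
1.02\cdot4\varepsilon\,(e^2-1)\,y(s,b)\leq27\varepsilon\,y(s,b).
\]
Thus the off-diagonal entries contribute at most $42\varepsilon\mathcal Y$ to $\mathcal E$.

The diagonal entries must be treated together. They do not occur in $h(j,l)$ when $j>l$. If $n=l-j\geq1$ and $j\leq b\leq l$, then
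\[
\binom kb\binom bj\binom{k-b}{l-b}=\frac{k!}{j!\,n!\,(k-l)!}\binom{n}{b-j},
\]
and for $s=b$ the remaining binomial coefficient in \eqref{gdef} does not depend on $b$. Hence their total contribution to $h(j,l)$ is a multiple of
\[
\sum_{b=j}^l(-1)^{l-b}\binom n{b-j}x_b=\Delta^nx_j.
\]
Reading the coefficient of $x_j$ from \eqref{coef}, we find that this contribution is $\theta w\,\Delta^nx_j/n!$, where $w$ is the weight of the path from $(j,j)$ to $(j,l)$. For $n=1$ we have $w=\mu(j,j)=1$, and \eqref{hodd} retains this term with $\theta$ replaced by $1$. For $n\geq2$ we have $w\leq4\varepsilon$ and $\sum_j\lvert\Delta^nx_j\rvert\leq2^{n-1}\mathcal X$. So the diagonal entries contribute at most
\[
\Bigl(3+1.02\cdot4\sum_{n\geq2}\frac{2^{n-1}}{n!}\Bigr)\varepsilon\mathcal X\leq12\varepsilon\mathcal X.
\]
Altogether, $\mathcal E\leq42\varepsilon\mathcal Y+12\varepsilon\mathcal X$.

It remains to bound $\mathcal X$. By \eqref{hcross}, $h(j,j+1)+h(j+1,j)=0$. Using \eqref{hodd}, solve this equation for $\Delta x_j$, take absolute values and sum over $j$. An odd entry of $y$ appears with total coefficient at most $1$, and an even off-diagonal entry with total coefficient at most $\lambda+\mu\leq4$. Therefore $\mathcal X\leq4\mathcal Y+\mathcal E$. We conclude that $(1-12\varepsilon)\mathcal E\leq90\varepsilon\mathcal Y$, and $12\varepsilon\leq1/10$ by \eqref{eps}.
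\end{proof}

\subsection{The sharp inequality}

\begin{lemma}\label{mono}
We have
\[
x_0-x_k\geq\frac{2}{13(k+1)^2}\,\mathcal Y.
\]
\end{lemma}

\begin{proof}
By \eqref{hcross}, the sum of $h$ over all odd points is zero. Summing \eqref{hodd}, we get
\begin{equation}\label{total}
x_0-x_k=\sum_{\text{odd}}y+\sum_{\text{even}}(\lambda-\mu)\,y+\sum_{\text{odd}}\xi,
\end{equation}
where, here and below, sums over even points exclude the diagonal. An even off-diagonal point has the form $(m+q,m-q)$ with $q\neq0$ and $0<m<k$. At such a point \eqref{even} gives
\[
\lambda-\mu=c+\frac{q^2}{(m+1)(k-m)},\qquad c=q\Bigl(\frac1m+\frac1{m+1}-\frac1{k-m}\Bigr).
\]
The term containing $q^2$ is at least $4/(k+1)^2$. The function $c$ is the antisymmetric part of $\lambda-\mu$ under transposition, so $\lvert c\rvert\leq2$ by Lemma \ref{steps}. Since $h$ is symmetric at even points, $\sum_{\text{even}}c\,h=0$. By \eqref{heven}, this means that
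\[
\sum_{\text{even}}c\,y=-\sum_{\text{even}}c\,\xi.
\]
As $y\geq0$, formula \eqref{total} and Lemma \ref{error} now yield
\[
x_0-x_k\geq\frac{4\mathcal Y}{(k+1)^2}-2\mathcal E\geq\Bigl(\frac4{(k+1)^2}-200\varepsilon\Bigr)\mathcal Y.
\]
The statement follows from \eqref{eps}, because $4-200/52=2/13$.
\end{proof}

\begin{theorem}\label{main}
Let $k\geq1$ and $N\geq13(k+1)^5$. For every separable Hilbert space $\mathcal H$ and every unit vector $\Psi\in\Lambda^N\mathcal H$,
\[
\tr\rho_k^2\leq\binom Nk^{-1},
\]
with equality if and only if $\Psi$ is a Slater determinant.
\end{theorem}

\begin{proof}
The hypothesis implies $r\geq13k(k+1)^4$. By Lemmas \ref{ends} and \ref{mono},
\[
Q_k(\Psi)\leq p(k,k)=x_k\leq x_0=p(0,0)\leq1.
\]
If $Q_k(\Psi)=1$, then $p(0,0)=1$, and the last part of Lemma \ref{ends} applies.
\end{proof}

\begin{corollary}
Let $(N,k)$ be as in Theorem \ref{small} or Theorem \ref{main}. Let $B$ be a self-adjoint Hilbert-Schmidt operator on $\Lambda^k\mathcal H$, and for a $k$-subset $T$ of $\{1,\dotsc,N\}$ let $B_T$ denote $B$ acting on the factors in $T$. Then, on $\Lambda^N\mathcal H$,
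\[
\Bigl\lVert\sum_{\lvert T\rvert=k}B_T\Bigr\rVert\leq\binom Nk^{1/2}(\tr B^2)^{1/2},
\]
and the constant is optimal whenever $\dim\mathcal H\geq N$.
\end{corollary}

\begin{proof}
The expectation of the sum in the state $\Psi$ is $\binom Nk\tr B\rho_k$, to which we apply the Cauchy-Schwarz inequality. Equality holds when $\Psi$ is a Slater determinant and $B=\rho_k$.
\end{proof}

\section{Legendre polynomials and arbitrary $k$}

We now drop all restrictions on $N$ and $k$, and study the polynomial
\[
F(t)=\sum_{j=0}^N\binom Njt^j(1-t)^{N-j}Q_j(\Psi).
\]

\subsection{A bound for all states}\label{secunif}

Let $P_s$ be the Legendre polynomial, so that $P_s(1-2t)=\sum_j\binom sj\binom{s+j}j(-t)^j$.

\begin{lemma}\label{legendre}
$F$ is a convex combination of the polynomials $P_s(1-2t)$, $0\leq s\leq N$.
\end{lemma}

\begin{proof}
For $Z=\Psi\otimes\Psi$ we have $\langle\pi_jZ,Z\rangle=\tr\rho_j^2$. Apply Lemmas \ref{coupling} and \ref{genfun} with both blocks of size $N$ and with $u=-t/(1-t)$. After multiplication by $(1-t)^N$ we obtain $F(t)=\sum_s\lVert Z^{(s)}\rVert^2P_s(1-2t)$.
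\end{proof}

\begin{theorem}\label{uniform}
For $1\leq k\leq N-1$ and every unit vector $\Psi\in\Lambda^N\mathcal H$,
\[
Q_k(\Psi)\leq\sqrt{8k(N-k)/N}.
\]
\end{theorem}

\begin{proof}
Since $\lvert P_s\rvert\leq1$ on $[-1,1]$, Lemma \ref{legendre} gives $F(t)\leq1$ on $[0,1]$. All the terms of $F(t)$ are nonnegative there. Keep only the term $j=k$ and take $t=k/N$. It remains to use the standard estimate $\binom Nkt^k(1-t)^{N-k}\geq(8Nt(1-t))^{-1/2}$ \cite[Ch.~10, Lemma 7]{MS}.
\end{proof}

\subsection{Paired states}

Suppose that the basis of $\mathcal H$ is divided into disjoint pairs, and ordered so that the two elements of each pair are consecutive. We call $\Psi$ {\em paired} if it is a combination of Slater determinants whose sets of basis vectors are unions of pairs. Its coefficients then form a unit vector $\psi=(\psi(U))$, indexed by the sets $U$ of $N/2$ pairs. Yang's states, and more generally all normalized wedge powers of a two-form, are of this kind in a suitable basis.

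\begin{lemma}\label{shadow}
If $\mathcal H$ is finite dimensional and $\Psi$ is paired, then $F$ is a convex combination of the polynomials $(1-2t)^m$, $0\leq m\leq N$.
\end{lemma}

\begin{proof}
For disjoint sets $S,R$ of basis vectors with $\lvert S\rvert+\lvert R\rvert=N$, let $c(S,R)$ be the coefficient of $\Psi$ on the unit Slater determinant that lists first $S$ and then $R$, each in increasing order. Put $c(S,R)=0$ in all other cases. In the basis of Slater determinants, $\binom Nj\rho_j$ has entries $\sum_Rc(S,R)\overline{c(T,R)}$. Therefore
\[
F(t)=\sum_{S,T,R,R'}t^{(\lvert S\rvert+\lvert T\rvert)/2}(1-t)^{(\lvert R\rvert+\lvert R'\rvert)/2}\,c(S,R)\,\overline{c(T,R)}\,c(T,R')\,\overline{c(S,R')}.
\]
In a nonzero term the four unions $S\cup R$, $T\cup R$, $T\cup R'$, $S\cup R'$ correspond to sets of pairs $U_1,U_2,U_3,U_4$. If one of $S,T,R,R'$ splits a pair, then one element of that pair lies in both $S$ and $T$, and the other in both $R$ and $R'$. Unsplit pairs are central in the exterior algebra. So the sign relating $c$ to $\psi$ is the same in the four factors, and their product is $\psi(U_1)\overline{\psi(U_2)}\psi(U_3)\overline{\psi(U_4)}$.

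Fix $U_1,\dotsc,U_4$. The sum of the weights factorizes over the pairs, as follows.
\begin{itemize}
\item A pair belonging to none of the four sets contributes $1$.
\item A pair belonging to all of them contributes $t^2+2t(1-t)+(1-t)^2=1$.
\item A pair belonging exactly to $U_1,U_2$, or exactly to $U_3,U_4$, contributes $1-t$.
\item A pair belonging exactly to $U_1,U_4$, or exactly to $U_2,U_3$, contributes $t$.
\end{itemize}
No other pattern occurs. Regard $\psi$ as a vector in a tensor product of copies of $\mathbb C^2$, one for each pair $x$. Let $\tau_x$ exchange the $x$-th factors in two copies of this space. We have shown that
\[
F(t)=\Bigl\langle\prod_x\bigl((1-t)+t\tau_x\bigr)\,\psi\otimes\psi,\;\psi\otimes\psi\Bigr\rangle.
\]
The $\tau_x$ are commuting self-adjoint involutions. As in the proof of Rains' shadow inequalities \cite{Ra}, we decompose $\psi\otimes\psi$ along their joint eigenspaces. This writes $F$ as a convex combination of powers of $1-2t$. Powers above the $N$-th cannot occur, since $\deg F\leq N$.
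\end{proof}

\begin{theorem}\label{paired}
If $\Psi$ is paired, then $Q_k(\Psi)\leq1$ for all $0\leq k\leq N$.
\end{theorem}

\begin{proof}
By continuity we may suppose that $\mathcal H$ is finite dimensional. Write
\[
(1-2t)^m=\bigl((1-t)-t\bigr)^m\bigl((1-t)+t\bigr)^{N-m}
\]
and expand in the basis $t^j(1-t)^{N-j}$. The coefficient of $t^k(1-t)^{N-k}$ is a sum of $\binom Nk$ terms equal to $\pm1$. By Lemma \ref{shadow}, the corresponding coefficient of $F$ is at most $\binom Nk$, and that coefficient is $\binom NkQ_k(\Psi)$.
\end{proof}

\begin{remark}
For general states, \eqref{conj} is not proved here when $k\geq5$ and $2k\leq N<13(k+1)^5$, nor for the symmetric pairs $(N,N-k)$. Note that $Q_k$ is the value of the polar form of $F$ at a point with $k$ coordinates equal to $1$ and $N-k$ equal to $0$. By the Grace-Walsh-Szeg\H{o} theorem, $Q_k=F(t)$ for some complex $t$ with $\lvert1-2t\rvert\leq1$. The remaining cases would therefore follow from the inequality $\lvert F\rvert\leq1$ on this disc. Lemma \ref{legendre} gives it on the real diameter, and Lemma \ref{shadow} gives it on the whole disc for paired states. We do not know whether it holds in general.
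\end{remark}

\end{document}
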